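\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
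\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\pr}{pr}

\title{The Fischer--Grauert Theorem for arbitrary proper morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
By a theorem of Fischer and Grauert, a proper holomorphic submersion with mutually isomorphic fibres is a fibre bundle. We prove that over any algebraically closed field, a proper morphism to a reduced scheme of finite type whose closed fibres are all isomorphic to a fixed $X$ is locally trivial in the fppf topology. The morphism is not assumed to be flat or projective, and $X$ can be any proper algebraic space. This answers a question of Poczobut. If the automorphism group scheme of $X$ is reduced, the morphism is locally trivial in the \'etale topology. Otherwise we determine the least power of Frobenius after which every such morphism becomes \'etale-locally trivial. We also show that over $\overline{\mathbb F}_p$ the fibres isomorphic to $X$ in any proper family are parametrized by a constructible set.
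\end{abstract}
\maketitle

\section{Introduction}
Let $f\colon\X\to S$ be a proper submersion of complex manifolds, and assume that any two fibres of $f$ are biholomorphic. Fischer and Grauert \cite{FG} proved that $f$ is then a product over a neighbourhood of each point of $S$. Schuster \cite[Satz 4.9]{Sch} extended this to flat proper maps of complex spaces with reduced base. This paper is about the corresponding problem in algebraic geometry. We use the terminology of \cite{Poc}, with two changes: we allow algebraic spaces, and we do not require flatness.

\begin{defn}
Let $k$ be an algebraically closed field and $X$ a proper algebraic space over $k$. A \textbf{family} is a proper morphism $f\colon\X\to S$ from an algebraic space to a $k$-scheme of finite type. It is \textbf{fibrewise trivial} with fibre $X$ if $\X_s\simeq X$ for all $s\in S(k)$. Such a family is \textbf{trivial} if $\X\simeq X\times S$ over $S$. It is \textbf{fppf-locally trivial} (resp.\ \textbf{isotrivial}) if it becomes trivial on an fppf (resp.\ \'etale) covering of $S$.
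\end{defn}

The closest earlier result is due to Poczobut.

\begin{thm}[{\cite[Theorem 1.3]{Poc}}]\label{poczobut}
A fibrewise trivial family $f\colon\X\to S$ with fibre $X$ and reduced base is isotrivial, provided that $f$ is smooth and projective, the group scheme $\Aut^X_k$ is reduced, and $k$ has infinite transcendence degree over the prime field.
\end{thm}

Poczobut shows by an example that the condition on $\Aut^X_k$ cannot be omitted, and asks whether fppf-local triviality holds without it \cite[Question 1.4]{Poc}. He also leaves open whether the condition on $k$ is needed \cite[Remark 3.3]{Poc}.

The condition on $k$ serves to identify the geometric generic fibre with a closed one. It plays the same role in the generic equivalence theorem of Kraft and Russell \cite{KR}, which compares two families with isomorphic fibres after a dominant base change. For proper morphisms of varieties in characteristic $0$, Kaliman \cite[Section 4]{Kal} removed it from that theorem, using deformations of compact complex spaces and the Baire category theorem. Combined with \cite{Poc}, his result removes it from Theorem \ref{poczobut} when $\chr k=0$. That method does not apply in positive characteristic.

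If $\chr k=p>0$, we measure the non-reducedness of $\Aut^X_k$ by its \textbf{height} $h(X)$. This is the least integer $h\geq0$ such that $x^{p^h}=0$ for every nilpotent element $x$ of the local ring of $\Aut^X_k$ at the identity. We write $S_n\to S$ for the $n$-th power of the absolute Frobenius of $S$, where the source is made a $k$-scheme through this map. Our main result is the following.

\begin{thm}\label{main}
Let $k$ be any algebraically closed field, and let $f\colon\X\to S$ be a fibrewise trivial family with fibre $X$ and with $S$ reduced.
\begin{enumerate}
\item The morphism $f$ is flat and fppf-locally trivial.
\item If $\Aut^X_k$ is reduced, for instance if $\chr k=0$, then $f$ is isotrivial.
\item If $\chr k=p>0$, then the pullback of $f$ to $S_{h(X)}$ is isotrivial.
\end{enumerate}
\end{thm}

Thus both of Poczobut's questions are settled, and smoothness, projectivity and flatness are not needed either. The fibre may be reducible and may have nilpotents and embedded components. A version of (1) holds over any field and any reduced base (Corollary \ref{anybase}).

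Neither of the two remaining hypotheses can be dropped. A nontrivial first order deformation shows this for the reducedness of $S$, and the map $\mathbb G_m\sqcup\{0\}\to\A^1$ shows it for properness. Parts (2) and (3) are optimal for each individual $X$.

\begin{thm}\label{sharp}
Let $\chr k=p>0$, and let $X$ be a proper algebraic space over $k$ with $h=h(X)\geq1$. There is a fibrewise trivial family with fibre $X$ over a smooth connected curve $C$ whose pullback to $C_{h-1}$ is not isotrivial over any nonempty open subset. If $X$ is smooth or projective, then so is the family.
\end{thm}

The proof of Theorem \ref{main} also gives information when only some of the fibres are isomorphic to $X$.

\begin{thm}\label{locus}
Let $f\colon\X\to S$ be any family, let $X$ be a proper algebraic space over $k$, and put $\Sigma=\{s\in S(k):\X_s\simeq X\}$.
\begin{enumerate}
\item If $k=\Fbar$, then $\Sigma$ is constructible.
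\item Suppose that $S$ is an integral curve and that $\Sigma$ is not cofinite. Then $S$ is defined over a finitely generated field $K\subset k$ over which all points of $\Sigma$ are algebraic, of bounded separable degree.
\end{enumerate}
\end{thm}

The conclusion of (1) fails over every other algebraically closed field (Remark \ref{notconstructible}). In characteristic $0$, Serebrennikov \cite{Ser} proved it for projective families of good klt minimal models.
\medskip

We now outline the proof of Theorem \ref{main}. The main step is to show that the geometric generic fibre is a base change of $X$. Choose a finitely generated field of definition $K$. An isomorphism $\phi\colon X\to\X_s$ and an automorphism $\sigma$ of $k$ over $K$ yield an isomorphism
\[
\phi^\sigma\circ\phi^{-1}\colon\X_s\longrightarrow\X_{\sigma s}.
\]
We have no control over $\phi$, but for suitable $K$ these composites form a bounded family. The reason is that $\sigma$ acts trivially on numerical classes of divisors. Since $X$ need not carry any nontrivial line bundle, we work with polar divisors of rational functions on an alteration (Section \ref{sec:poles}). The pairs $(s,\sigma s)$ are dense in $S\times S$, and generic triviality follows (Section \ref{sec:generic}).

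As in \cite{Poc}, local triviality is then deduced from flatness of a space of isomorphisms, and flatness is tested on curves. Over a curve, we prove that $f$ is flat by counting associated components of the fibres (Section \ref{sec:flat}). A dimension count shows that the space of isomorphisms is flat (Section \ref{sec:proof}); it replaces the Kodaira--Spencer argument of \cite{Poc} and works in all characteristics. Theorem \ref{sharp} is proved in Section \ref{sec:sharp}.

\section{Preliminaries}
\subsection{Notation}
The field $k$ is algebraically closed, and unadorned products are taken over $k$. We write $\X_T$ or $a^*\X$ for the pullback of $\X\to S$ along $a\colon T\to S$. A \emph{proper variety} is an integral proper algebraic space over $k$. It contains a dense open subscheme, so it has a function field.

The letter $K$ denotes a subfield of $k$ that is finitely generated over the prime field, and to \emph{enlarge} $K$ means to pass to a bigger subfield of this kind. Any finite collection of objects of finite type is defined over some $K$, and we then fix models over $K$. The group $\Gamma_K=\Aut(k/K)$ acts semilinearly on every space defined over $K$, and hence on its $k$-points, divisors and rational functions.

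We will use the fact that a subvariety of degree at most $\delta$ in a projective space is a set-theoretic intersection of hypersurfaces of degree $\delta$ \cite[Theorem 1]{Mum}.

\subsection{$\Isom$ and $\Aut$ spaces}\label{isom}
Let $\X$ and $\Y$ be proper algebraic spaces over a noetherian scheme $S$, with $\X$ flat. The functor of morphisms $\X_T\to\Y_T$ is an algebraic space, separated and locally of finite type over $S$; see \cite[\S6]{Art} and \cite[Tag 0D1C]{Stacks}. The isomorphisms form an open subspace $\Isom_S^{\X,\Y}$ \cite[Tag 05XD]{Stacks}, whose formation commutes with base change. For $X$ proper over $k$, the group $\Aut^X_k=\Isom^{X,X}_k$ is a scheme \cite[Lemma 4.2]{Art}. It is equidimensional, and it is smooth if it is reduced.

These spaces need not be quasi-compact. We will obtain parameter spaces of finite type from the next lemma.

\begin{lemma}\label{sections}
Let $\X\to S$ be a flat family and $W\to\X$ a finite morphism. The functor sending an $S$-scheme $T$ to the set of sections of $W_T\to\X_T$ is represented by a scheme of finite type over $S$.
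\end{lemma}
\begin{proof}
For a coherent sheaf $\mathscr F$ on $\X$, the functor $T\mapsto\Hom(\mathscr F_T,\OO_{\X_T})$ is represented by a scheme $H(\mathscr F)$, affine and of finite type over $S$ \cite[Tag 08K6]{Stacks}. Write $W=\Spec\mathscr A$. A section is a linear map $\mathscr A_T\to\OO_{\X_T}$ that is multiplicative and unital. These conditions are equalities between morphisms from $H(\mathscr A)$ to $H(\mathscr A\otimes\mathscr A)$ and to $H(\OO_\X)$, so they define a closed subscheme of $H(\mathscr A)$.
\end{proof}

\section{Poles of rational functions}\label{sec:poles}
Automorphisms of a normal projective variety that fix a big and nef numerical class form a bounded family \cite[Lemma 2.2]{Bri}. In this section we prepare a substitute for this fact which needs neither normality nor projectivity, and which is uniform in families.

Let $Z$ be a proper variety of dimension $d\geq1$. By an \emph{alteration} we mean a generically finite surjection $\pi\colon Y\to Z$ with $Y$ smooth, connected and projective. Alterations exist by Chow's lemma \cite[IV.3.1]{Knu} and \cite[Theorem 4.1]{dJ}, and any two are dominated by a third. A prime divisor $E\subset Y$ is \emph{exceptional} if $\dim\pi(E)\leq d-2$. Such divisors lie in the locus where $\pi$ is not quasi-finite, so there are finitely many. For $u\in k(Z)^\times$, let $P_Y(u)\geq0$ be the divisor of poles of $\pi^*u$.

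\begin{defn}
For $u,v\in k(Z)^\times$ we write $u\approx v$ if $P_Y(u)-P_Y(v)$ is numerically equivalent to a $\Q$-linear combination of exceptional divisors.
\end{defn}

\begin{lemma}\label{intrinsic}
The relation $\approx$ does not depend on $Y$. In particular, it is preserved by isomorphisms of proper varieties.
\end{lemma}
\begin{proof}
It suffices to compare two alterations related by a $Z$-morphism $g\colon Y'\to Y$. The divisor $g^*P_Y(u)-P_{Y'}(u)$ lies over the intersection of the zero and polar divisors of $\pi^*u$, which has codimension at least $2$ in $Y$. Hence its components are exceptional, and $g_*P_{Y'}(u)=\deg(g)P_Y(u)$. Both $g^*$ and $g_*$ take combinations of exceptional divisors to such combinations. Both preserve numerical equivalence, by the projection formula on the smooth projective varieties $Y$ and $Y'$. The lemma follows.
\end{proof}

\begin{lemma}\label{galois}
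Let $Z$ be defined over $K$. After enlarging $K$, we have $\sigma(u)\approx u$ for all $\sigma\in\Gamma_K$ and all $u\in k(Z)^\times$.
\end{lemma}
\begin{proof}
Choose an alteration $Y\to Z$. The space $N^1(Y)_\Q$ of numerical classes of $\Q$-divisors has finite dimension. Enlarge $K$ so that the alteration and a finite set of divisors spanning this space are defined over $K$. The action of $\Gamma_K$ on $Y$ preserves intersection numbers, so it induces an action on $N^1(Y)_\Q$, and this action is trivial. Thus $P_Y(\sigma(u))=\sigma(P_Y(u))$ is numerically equivalent to $P_Y(u)$.
\end{proof}

\subsection{Degrees along exceptional fibres}\label{ell}
Fix an alteration $\pi\colon Y\to Z$ and a very ample divisor $H$ on $Y$, and put $\deg D=D\cdot H^{d-1}$. Let $E_1,\dots,E_r$ be the exceptional divisors. Let $z_j$ be the generic point of $\pi(E_j)$, and let $F_j$ be the fibre of $E_j$ over $z_j$. This is an integral projective $\kappa(z_j)$-scheme of some dimension $m_j\geq1$. For a divisor $D$ on $Y$ define
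\[
\ell_j(D)=(D\cdot H^{m_j-1})_{F_j}.
\]
This number can also be computed on a general closed fibre of $E_j\to\pi(E_j)$, so it depends only on the numerical class of $D$. If $D$ is effective and does not contain $F_j$, then $\ell_j(D)\geq0$, and the inequality is strict when $D$ meets $F_j$.

The following is a variant of the negativity lemma of birational geometry, cf.\ \cite[Lemma 3.39]{KM}.

\begin{lemma}\label{negativity}
Let $D=\sum a_iE_i$ with $a_i\in\Q$. If $\ell_j(D)\geq0$ for all $j$, then $a_i\leq0$ for all $i$.
\end{lemma}
\begin{proof}
Passing to the Stein factorization of $\pi$ does not change the $E_j$, and it multiplies each $\ell_j$ by a positive constant. So we may assume that $Z$ is normal and that $\pi$ has connected fibres.

Suppose that some $a_i$ is positive. Among such indices choose one with $\dim\pi(E_i)$ maximal, and put $z=z_i$ and $J=\{j:z_j=z\}$. Let $A$ be the local ring of an \'etale chart of $Z$ at a point above $z$ with residue field $\kappa(z)$; see \cite[II.6.4]{Knu}. It is a normal domain of dimension at least $2$. The scheme $Y_A=Y\times_Z\Spec A$ is regular and proper over $A$, and its closed fibre is connected. For $j\in J$, the pullback of $E_j$ to $Y_A$ is the prime divisor $F_j$. The formula for $\ell_j$ makes sense for divisors on $Y_A$, and gives zero on principal ones.

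If $j\notin J$ and the pullback of $E_j$ is nonempty, then $\pi(E_j)$ strictly contains the closure of $z$, so $a_j\leq0$. Hence the pullback of $D$ is
\[
D_A=\sum_{j\in J}a_jF_j-N,
\]
where $N\geq0$ has no $F_j$ as a component. Choose a nonzero $g$ in the maximal ideal of $A$. On $Y_A$ we have $\dv(g)=\sum_{j\in J}n_jF_j+B$, where $n_j>0$ and $B\geq0$ has no $F_j$ as a component. Moreover $B\neq0$, because $g$ vanishes at some non-closed point of $\Spec A$.

Put $t=\max_{j\in J}a_j/n_j>0$, and let $J_0\subset J$ be the set where the maximum is attained. The divisor $D'=t\dv(g)-D_A$ is effective and nonzero, and it does not contain $F_j$ for $j\in J_0$. By properness, $\Supp D'$ meets the closed fibre. This fibre is contained in
\[
\Supp\dv(g)\subset\Supp D'\cup\bigcup_{j\in J_0}F_j,
\]
and it is connected, so $\Supp D'$ meets $F_j$ for some $j\in J_0$. Then $0<\ell_j(D')=-\ell_j(D)$, a contradiction.
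\end{proof}

\begin{prop}\label{polebound}
If $v\approx u$, then $\deg P_Y(v)$ is bounded above by a constant that depends only on the numbers
\begin{equation}\label{numbers}
\deg E_i,\qquad \ell_j(E_i),\qquad \deg P_Y(u),\qquad \ell_j(P_Y(u))\qquad(1\leq i,j\leq r).
\end{equation}
\end{prop}
\begin{proof}
Lemma \ref{negativity}, applied to $D$ and $-D$, shows that the matrix $(\ell_j(E_i))$ is invertible. So there are unique $b_i\in\Q$ with $\ell_j(P_Y(u)+\sum b_iE_i)=0$ for all $j$, and they depend only on \eqref{numbers}. Write $P_Y(v)\equiv P_Y(u)+\sum a_iE_i$. The zero and polar divisors of $\pi^*v$ are linearly equivalent and have no common component, so $\ell_j(P_Y(v))\geq0$ for all $j$. Lemma \ref{negativity}, applied to $\sum(a_i-b_i)E_i$, gives $a_i\leq b_i$. Therefore $\deg P_Y(v)\leq\deg P_Y(u)+\sum b_i\deg E_i$.
\end{proof}

\section{Generic triviality}\label{sec:generic}
In this section $f\colon\X\to S$ is a family with $S$ integral, $X$ is a proper algebraic space over $k$, and $\Sigma=\{s\in S(k):\X_s\simeq X\}$. We call $f$ \emph{generically trivial} if $\X_L\simeq X\times\Spec L$ for some finite extension $L$ of $k(S)$. Such an isomorphism spreads out over a scheme of finite type dominating $S$, so in this case $\Sigma$ contains a dense open subset of $S(k)$.

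\begin{prop}\label{bounded}
There exist a dominant quasi-finite morphism $S'\to S$ with $S'$ integral, a field $K$ over which it is defined, and a morphism of finite type $(a,b)\colon T\to S'\times S'$ such that
\begin{enumerate}
\item $a^*\X_{S'}\simeq b^*\X_{S'}$ over $T$;
\item the image of $T$ contains $(s,\sigma s)$ for all $\sigma\in\Gamma_K$ and all $s\in S'(k)$ lying over $\Sigma$.
\end{enumerate}
\end{prop}
\begin{proof}
\textbf{Step 1: the choice of $S'$ and $K$.} Let $\Omega$ be an algebraic closure of $k(S)$. For each reduced irreducible component $Z$ of $\X_\Omega$, of dimension $d$ say, choose a transcendence basis $u_1,\dots,u_d$ of $\Omega(Z)$ over $\Omega$. Choose an alteration $Y\subset\PP^N_\Omega$ of $Z$ on which each $u_i$ defines a morphism to $\PP^1$. If $d=0$, take $Y=Z$. All this is defined over a finite extension of $k(S)$ and can be spread out \cite[IV, \S\S8--9]{EGA}. After replacing $S$ by a suitable $S'$, we may therefore assume that $f$ is flat and that we have the following data for each $Z$.
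\begin{enumerate}
\item[(a)] A closed subspace $\mathcal Z\subset\X$. For every $s\in S(k)$, the fibres $Z_s$ of the various $\mathcal Z$ are the reduced irreducible components of $\X_s$.
\item[(b)] A closed subscheme $\Y\subset\PP^N_S$, smooth over $S$, and a morphism $\pi\colon\Y\to\mathcal Z$ whose fibres $\pi_s\colon Y_s\to Z_s$ are alterations.
\item[(c)] Functions $u_1,\dots,u_d$ on an open subspace of $\mathcal Z$ meeting every fibre. Their restrictions $u_{i,s}$ form a transcendence basis of $k(Z_s)$, and each $\pi^*u_i$ extends to a morphism $\Y\to\PP^1$.
\item[(d)] Relative Cartier divisors $\mathcal E_j\subset\Y$ whose fibres are exactly the exceptional divisors of $\pi_s$.
\end{enumerate}
In (d), no further exceptional divisors appear on a general fibre, because the non-quasi-finite locus of $\pi$ is closed and commutes with base change.

We may also assume that the numbers \eqref{numbers}, formed for $Y_s\subset\PP^N$ and any one of the $u_{i,s}$, do not depend on $s$. Indeed, $P_{Y_s}(u_{i,s})$ is a divisor of the pullback of $\OO_{\PP^1}(1)$. After shrinking $S$, each $\mathcal E_j$ is flat over a dense open subscheme of the integral space $\pi(\mathcal E_j)$ that meets every fibre. All the numbers in question are then intersection numbers of fixed line bundles on the fibres of flat projective morphisms with connected base.

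Choose $K$ so that these data, the morphism $S'\to S$, the space $X$ and its reduced irreducible components are defined over $K$. Enlarge it so that Lemma \ref{galois} holds for every component of $X$ of positive dimension.
\medskip

\textbf{Step 2: a bound on poles.} Let $s\in\Sigma$, let $\phi\colon X\to\X_s$ be an isomorphism, let $\sigma\in\Gamma_K$, and put $t=\sigma s$. The conjugate $\phi^\sigma=\sigma\circ\phi\circ\sigma^{-1}$ is a $k$-isomorphism $X\to\X_t$. Put
\[
\psi=\phi^\sigma\circ\phi^{-1}\colon\X_s\longrightarrow\X_t.
\]
Fix one of the $\mathcal Z$. The component $\phi^{-1}(Z_s)$ of $X$ is stable under $\sigma$, and $\sigma(Z_s)=Z_t$. Hence $\psi(Z_s)=Z_t$. On $\phi^{-1}(Z_s)$, Lemma \ref{galois} gives
\[
(\phi^\sigma)^*u_{i,t}=\sigma(\phi^*u_{i,s})\approx\phi^*u_{i,s}.
\]
By Lemma \ref{intrinsic}, the function $v_i=\psi^*u_{i,t}$ on $Z_s$ satisfies $v_i\approx u_{i,s}$. By Proposition \ref{polebound} and Step 1, there is an integer $m\geq1$, independent of $s$, $\phi$ and $\sigma$, with
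\[
\deg P_{Y_s}(v_i)\leq m,\qquad\deg P_{Y_t}(u_{i,t})\leq m.
\]

\textbf{Step 3: a bound on the support of the graph.} A prime divisor of degree $c$ on $Y_s$ lies on a hypersurface of degree $c$ that does not contain $Y_s$. Taking products of such equations, we find a nonzero section $\beta_i$ of $\OO_{Y_s}(m)$ with $\dv(\beta_i)\geq P_{Y_s}(v_i)$. Then $\pi_s^*v_i=\alpha_i/\beta_i$ for a section $\alpha_i$ of $\OO_{Y_s}(m)$. In the same way, $\pi_t^*u_{i,t}=\alpha_i'/\beta_i'$ with sections of $\OO_{Y_t}(m)$.

Form $Y_s\times_{Z_t}Y_t$ using $\psi\circ\pi_s$ and $\pi_t$, and let $V$ be a reduced irreducible component dominating $Z_t$. It has dimension $d$ and maps onto both $Y_s$ and $Y_t$. Its image in $\X_s\times\X_t$ is the graph of $\psi|_{Z_s}$. It is contained in the common zero locus $\Lambda\subset Y_s\times Y_t$ of the $d$ sections
\[
\alpha_i\beta_i'-\beta_i\alpha_i'\in H^0(Y_s\times Y_t,\OO(m,m)).
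\]
Where no $\beta_i$ or $\beta_i'$ vanishes, the projection $\Lambda\to Y_s$ is a base change of the generically finite map $(\pi_t^*u_{i,t})_i\colon Y_t\dashrightarrow\A^d$. So this projection is quasi-finite at the generic point of $V$, and $V$ is an irreducible component of $\Lambda$. Impose the $d$ equations one at a time, each time keeping one component that contains $V$. Each step multiplies the degree in the Segre embedding by at most $m$. Hence
\[
\deg V\leq\delta:=m^d\deg(Y_s\times Y_t),
\]
and $\delta$ does not depend on $s$ or $t$.

It follows that $V$ is the zero set of a tuple of forms of degree $\delta$, whose length we may take to be the dimension of the space of such forms. Let $\A_Z$ be the affine space of these tuples. The universal tuple cuts out a closed subset of $\Y\times\Y\times\A_Z$, and its image in $\X\times\X\times\A_Z$ is closed. Put $T_0=S\times S\times\prod_Z\A_Z$, with projections $a,b\colon T_0\to S$. Taking the union over all $Z$, we obtain a closed subspace
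\[
W_0\subset a^*\X\times_{T_0}b^*\X
\]
with the following property. For each $\psi$ as in Step 2 there is $\tau\in T_0(k)$ above $(s,t)$ such that the fibre $(W_0)_\tau$ has the same support as the graph of $\psi$.
\medskip

\textbf{Step 4: nilpotents.} Choose $e\geq1$ such that the $e$-th power of the nilradical of $\OO_X$ is zero. Let $W$ be defined by the $e$-th power of the ideal of $W_0$. For $\psi$ and $\tau$ as above, the graph of $\psi$ is isomorphic to $X$, and the ideal of $W_0$ maps into its nilradical. So the graph is a closed subspace of $W_\tau$, with the same support. In particular, $W_\tau\to\X_s$ is quasi-finite, and $\psi$ is given by a section of it.

Since $W$ is proper over $T_0$, the points of $T_0$ over which $W\to a^*\X$ is quasi-finite form an open subset $T_1$, over which this morphism is finite. All the points $\tau$ lie in $T_1$. Let $T_2\to T_1$ be the scheme of sections from Lemma \ref{sections}. The universal section gives a morphism $a^*\X\to b^*\X$ over $T_2$. Let $T\subset T_2$ be the open subscheme over which it is an isomorphism (\ref{isom}). Every $\psi$ defines a $k$-point of $T$ above $(s,\sigma s)$, so $T$ has the required properties.
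\end{proof}

\begin{lemma}\label{dominant}
If $\Sigma$ is dense in $S$ and the morphism $T\to S'\times S'$ of Proposition \ref{bounded} is dominant, then $f$ is generically trivial.
\end{lemma}
\begin{proof}
The image of $T$ contains a dense open subset of $S'\times S'$, and the preimage of $\Sigma$ is dense in $S'$. So we can find $s\in S'(k)$ above $\Sigma$ such that $b\colon a^{-1}(s)\to S'$ is dominant. The pullback of $\X$ along this morphism is isomorphic to $X\times a^{-1}(s)$. Take for $L$ the residue field of a closed point of its generic fibre.
\end{proof}

\begin{lemma}\label{dense}
If $S$ is defined over $K$, then the pairs $(s,\sigma s)$ with $s\in S(k)$ and $\sigma\in\Gamma_K$ are dense in $S\times S$.
\end{lemma}
\begin{proof}
Enlarging $K$ makes the set of pairs smaller. We may thus assume that $S$ is affine and has a finite surjection to $\A^n$ defined over $K$. A proper closed subset of $S\times S$ has non-dense image in $\A^n\times\A^n$, so it suffices to treat $S=\A^n$.

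Suppose that a polynomial $R(x,y)$ of degree less than $m$ vanishes at all the pairs. A finitely generated field has separable extensions of arbitrarily large degree. So we can choose $x_1,\dots,x_n\in k$ with $x_i$ separable algebraic of degree at least $m$ over $K(x_1,\dots,x_{i-1})$. Let $O_i\subset k^i$ be the $\Gamma_K$-orbit of $(x_1,\dots,x_i)$. Each fibre of $O_i\to O_{i-1}$ has at least $m$ elements. By induction on $i$, no nonzero polynomial of degree less than $m$ vanishes on $O_i$. Since $R$ vanishes on $O_n\times O_n$, applying this first in $y$ and then in $x$ gives $R=0$.
\end{proof}

\begin{thm}\label{generic}
Every fibrewise trivial family over an integral base is generically trivial.
\end{thm}
\begin{proof}
Here $\Sigma=S(k)$. By Lemma \ref{dense} for $S'$, the morphism $T\to S'\times S'$ of Proposition \ref{bounded} is dominant. Apply Lemma \ref{dominant}.
\end{proof}

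\begin{proof}[Proof of Theorem \ref{locus}]
(1) By noetherian induction, it suffices to show that if $S$ is integral and $\Sigma$ is dense, then $f$ is generically trivial. In Proposition \ref{bounded}, the field $K$ is now finite. Its Frobenius acts on $S'(k)$ through a $k$-morphism $\Phi\colon S'\to S'$. The image of $T$ contains $(s,\Phi^r(s))$ for a dense set of $s$, so its closure contains the graph of $\Phi^r$, for every $r\geq0$. These graphs contain all the pairs of Lemma \ref{dense}. Hence $T\to S'\times S'$ is dominant, and Lemma \ref{dominant} applies.

(2) We may assume that $\Sigma$ is infinite. Since it is not cofinite, Lemma \ref{dominant} shows that the image of $T$ lies in a curve in $S'\times S'$. All but finitely many fibres of this curve over the first factor have at most $n$ points, for some $n$. So all but finitely many points of $\Sigma$ have a $\Gamma_K$-orbit with at most $n$ elements. Such a point is algebraic over $K$, of separable degree at most $n$. Finally, enlarge $K$ so that the remaining points become rational.
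\end{proof}

\section{Flatness of fibrewise trivial families}\label{sec:flat}
We begin with the criterion that reduces flatness to the case of curves. For schemes of finite type it is \cite[Proposition 5.1]{Poc}. We include a short proof by flattening.

\begin{prop}\label{curves}
Let $S$ be a reduced $k$-scheme of finite type, and let $\I$ be an algebraic space locally of finite type over $S$. If $\I_C\to C$ is flat for every morphism $C\to S$ from a smooth connected curve, then $\I\to S$ is flat.
\end{prop}
\begin{proof}
We may assume that $\I$ and $S$ are affine schemes. There is a dense open $U\subset S$ over which $\I$ is flat. By \cite[I, 5.2.2]{RG}, there is a blow-up $S'\to S$ with centre outside $U$ such that the strict transform $\I'\subset\I_{S'}$ is flat over $S'$. Let $\mathscr J$ be its ideal.

Given $s\in S'(k)$, choose a smooth connected curve $C\to S'$ whose image contains $s$ and meets $U$. The ideal of $\I'_C$ in $\I_C$ vanishes over the generic point of $C$, so it is zero by flatness of $\I_C$. Hence $\I'$ and $\I_{S'}$ have the same fibre over $s$. As $\I'$ is flat, this means that $\mathscr J\otimes\kappa(s)=0$. By Nakayama's lemma $\mathscr J=0$, so $\I_{S'}$ is flat over $S'$.

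Let $R$ be a discrete valuation ring with a morphism $\Spec R\to S$. Since $S'\to S$ is proper and surjective, this morphism lifts to $S'$ after passing to a valuation ring $R'$ dominating $R$. Such an $R'$ is faithfully flat over $R$, so $\I_R$ is flat over $R$. We conclude by the valuative criterion of flatness over a reduced noetherian base \cite[IV, 11.8.1]{EGA}.
\end{proof}

\subsection{Counting associated components}
Let $Z$ be a proper algebraic space over $k$. A coherent sheaf $\mathscr G$ on $Z$ with support of dimension at most $i$ has an associated $i$-cycle $[\mathscr G]_i$, whose coefficients are lengths computed on \'etale charts. Let $\mu_i(\mathscr G)$ be the sum of these coefficients. It is additive in short exact sequences. Let $\OO_{Z,\leq i}$ be the largest coherent subsheaf of $\OO_Z$ with support of dimension at most $i$, and put
\[
n_i(Z)=\mu_i(\OO_{Z,\leq i}).
\]
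These numbers are modelled on the invariants $n_i$ of Hartshorne \cite{Har}. We omit the degrees of the components, so that no polarization is involved.

\begin{lemma}\label{drop}
If $Z'\subsetneq Z$ is a closed subspace, then $n_i(Z')<n_i(Z)$ for some $i$.
\end{lemma}
\begin{proof}
Let $\mathscr K\neq0$ be the ideal of $Z'$, and let $i=\dim\Supp\mathscr K$. Then $\OO_{Z',\leq i}=\OO_{Z,\leq i}/\mathscr K$ and $\mu_i(\mathscr K)>0$.
\end{proof}

\begin{lemma}\label{semicontinuity}
Let $\X\to C$ be a flat family over a smooth connected curve, and suppose that $\X_U\simeq X\times U$ over a dense open $U\subset C$. Then $n_i(\X_s)\geq n_i(X)$ for all $i$ and all $s\in C(k)$.
\end{lemma}
\begin{proof}
Let $\mathscr G\subset\OO_\X$ consist of the sections whose restriction to $X\times U$ lies in the pullback of $\OO_{X,\leq i}$. Both $\mathscr G$ and $\OO_\X/\mathscr G$ are torsion-free over $C$, hence flat. In particular, $\mathscr G|_{\X_s}$ is a subsheaf of $\OO_{\X_s}$. Every component of $\Supp\mathscr G$ dominates $C$ and has dimension at most $i+1$, so $\mathscr G|_{\X_s}\subset\OO_{\X_s,\leq i}$.

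Write $[\OO_{X,\leq i}]_i=\sum c_j[Z_j]$, and let $W_j$ be the closure of $Z_j\times U$ in $\X$. Then $[\mathscr G]_{i+1}=\sum c_j[W_j]$. A uniformizer at $s$ is a nonzerodivisor on $\mathscr G$, so \cite[Lemma A.2.7]{Ful}, applied on \'etale charts, gives
\[
[\mathscr G|_{\X_s}]_i=\sum c_j[\OO_{(W_j)_s}]_i.
\]
By properness, each $(W_j)_s$ is a nonempty Cartier divisor on $W_j$, so its $i$-cycle is nonzero and effective. Therefore $n_i(\X_s)\geq\mu_i(\mathscr G|_{\X_s})\geq\sum c_j=n_i(X)$.
\end{proof}

\begin{prop}\label{flat}
Every fibrewise trivial family over a reduced base is flat.
\end{prop}
\begin{proof}
By Proposition \ref{curves}, we may assume that the base is a smooth connected curve $C$. The normalization of $C$ in a finite extension of $k(C)$ is a smooth curve, faithfully flat over $C$. So by Theorem \ref{generic} we may also assume that $\X_U\simeq X\times U$ for a dense open $U\subset C$.

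Let $\X'\subset\X$ be the schematic closure of $\X_U$. It is flat over $C$. For $s\in C(k)$, Lemma \ref{semicontinuity} gives $n_i(\X'_s)\geq n_i(X)=n_i(\X_s)$ for all $i$. Hence $\X'_s=\X_s$ by Lemma \ref{drop}. Since $\X'$ is flat, its ideal restricts to zero on every closed fibre. By Nakayama's lemma, $\X'=\X$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}
Let $f\colon\X\to S$ be as in Theorem \ref{main}. It is flat by Proposition \ref{flat}, so we can form
\[
G=\Aut^X_k,\qquad\I=\Isom_S^{X\times S,\X}.
\]
The group $G$ acts on $\I$ on the right. If $T\to S$ lifts to $\I$, then $\X_T\simeq X\times T$ and $\I_T\simeq G\times T$. In particular, every closed fibre of $\I$ is isomorphic to $G$.

\begin{prop}\label{isomflat}
The morphism $\I\to S$ is flat.
\end{prop}
\begin{proof}
As in the proof of Proposition \ref{flat}, we may assume that $S=C$ is a smooth connected curve and that $\X_U\simeq X\times U$ for a dense open $U\subset C$. Put $g=\dim G$, and consider
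\[
\mathcal J=\Isom_{C\times C}^{\pr_1^*\X,\,\pr_2^*\X}.
\]
The identity of $\X$ defines a morphism $e\colon C\to\mathcal J$ lying over the diagonal. Over $U\times U$ we have $\mathcal J\simeq G\times U\times U$, which has pure dimension $g+2$.

Fix $s\in C(k)$ and put $y=e(s)$. Since $y$ lies in the closure of $e(U)$, we have $\dim_y\mathcal J\geq g+2$. An isomorphism $\X_s\simeq X$ identifies $\I$ with the part of $\mathcal J$ over $\{s\}\times C$, which is locally defined by one equation. Thus $\dim_y\I\geq g+1$. On the other hand, $\I_s\simeq G$ has dimension $g$. So $y$ lies in the closure of $\I\setminus\I_s$.

Working in an \'etale chart, we find a smooth connected curve $C'\to\I$ whose image contains $y$ and is not contained in $\I_s$. The morphism $C'\to C$ is nonconstant, hence flat, and its image contains $s$. Since $\I_{C'}\simeq G\times C'$ is flat over $C'$, the space $\I$ is flat over a neighbourhood of $s$.
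\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1) and (2)]
By Proposition \ref{isomflat}, the image of $\I\to S$ is open. It contains all closed points, so $\I\to S$ is surjective. An \'etale atlas of $\I$ is then an fppf covering of $S$ that trivializes $f$. This proves (1), and shows that $\I$ is a $G$-torsor. If $G$ is reduced, then $\I\to S$ is smooth and surjective. It therefore has sections \'etale-locally \cite[IV, 17.16.3]{EGA}, which proves (2).
\end{proof}

\subsection{The quotient by $G_\red$}\label{quotient}
Let $\chr k=p>0$ and $h=h(X)$. We now use Frobenius to remove the infinitesimal part of the torsor $\I$; compare the treatment of polarized $\Isom$ torsors in \cite{PZ}.

Since $k$ is perfect, $G_\red$ is a smooth subgroup of $G$. The fppf quotient $G/G_\red=G^0/G^0_\red$ is a scheme of finite type \cite[VI$_{\rm A}$, 3.2]{SGA3} with one point, say $\Spec A$. The morphism $G\to\Spec A$ is faithfully flat, with closed fibre $G_\red$. So $A$ embeds in $\OO_{G,1}$, and its maximal ideal generates the nilradical of that ring. Consequently,
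\begin{equation}\label{height}
h=\min\{n\geq0:\ x^{p^n}\in k\text{ for all }x\in A\}.
\end{equation}
The sheaf $Q=\I/G_\red$ is fppf-locally on $S$ isomorphic to $\Spec A\times S$. By descent it is a finite locally free $S$-scheme, and $Q\to S$ is a homeomorphism. We regard $\OO_S$ as a subsheaf of $\OO_Q$. Then
\begin{equation}\label{power}
x^{p^h}\in\OO_S\qquad\text{for every local section $x$ of }\OO_Q.
\end{equation}
Indeed, this can be checked after a faithfully flat base change, where it follows from \eqref{height}.

\begin{proof}[Proof of Theorem \ref{main} (3)]
By \eqref{power}, the map $x\mapsto x^{p^h}$ is a ring homomorphism $\OO_Q\to\OO_S$ extending the $h$-th power of Frobenius on $\OO_S$. It defines an $S$-morphism $S_h\to Q$. The morphism $\I\to Q$ is a $G_\red$-torsor, so it is smooth and surjective. Hence $S_h\to Q$ lifts to $\I$ \'etale-locally on $S_h$.
\end{proof}

We record the form that the theorem takes over a general base.

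\begin{cor}\label{anybase}
Let $X$ be a proper algebraic space over an arbitrary field $k_0$, and let $S$ be a reduced $k_0$-scheme. Let $f\colon\X\to S$ be proper and of finite presentation, and suppose that every geometric fibre of $f$ is isomorphic to the corresponding base change of $X$. Then $\X$ is fppf-locally on $S$ isomorphic to $X\times_{k_0}S$.
\end{cor}
\begin{proof}
Suppose first that $S$ is of finite type. Let $k$ be an algebraic closure of $k_0$. Theorem \ref{main} applies over $S'=(S_k)_\red$. Let $R$ be a discrete valuation ring with a morphism $\Spec R\to S$, and choose a valuation ring $R'$ dominating $R$ with algebraically closed fraction field. Then $R'$ contains a copy of $k$, so $\Spec R'\to S$ factors through $S'$. Hence $\X_{R'}$ is flat over $R'$, and $\X_R$ is flat over $R$. By \cite[IV, 11.8.1]{EGA}, $f$ is flat. The same argument now shows that $\Isom_S^{X\times_{k_0}S,\X}$ is flat over $S$, and it surjects onto $S$ by hypothesis.

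In general, we may assume that $S$ is affine. Write it as the limit of the spectra $S_\lambda$ of the finitely generated subalgebras of $\OO(S)$, which are reduced. The morphism $f$ descends to a proper morphism over some $S_\mu$. The points of $S_\mu$ whose geometric fibre is a base change of $X$ form a union of constructible sets: to see this, stratify $S_\mu$ so that the family becomes flat, and take the images of affine charts of the spaces of isomorphisms. As $S$ is quasi-compact in the constructible topology, finitely many of these sets cover its image. They then cover the image of some $S_\lambda$ \cite[IV, 8.3.4]{EGA}, and the first case applies over $S_\lambda$.
\end{proof}

\section{Fibrewise trivial families that are not isotrivial}\label{sec:sharp}
The examples of \cite[Section 8]{Poc} are obtained by twisting particular surfaces with a $\mu_p$-torsor. To prove Theorem \ref{sharp}, we twist an arbitrary $X$ with a torsor under a Frobenius kernel of $G=\Aut^X_k$. We keep the notation of \ref{quotient}.

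\begin{proof}[Proof of Theorem \ref{sharp}]
Let $H\subset G^0$ be the kernel of a power of the relative Frobenius, large enough that $G^0/H$ is smooth \cite[VII$_{\rm A}$, 8.3]{SGA3}. The homomorphism $G^0_\red\to G^0/H$ is surjective with smooth target, so it is faithfully flat. Therefore $G^0=H\cdot G^0_\red$ and
\[
H/H'\simeq G/G_\red,\qquad\text{where }H'=H\cap G_\red.
\]
Embed the finite group scheme $H$ in $P=\mathrm{GL}_N$. Put
\[
S=P/H,\qquad\X=(P\times X)/H,
\]
where $H$ acts diagonally. Then $S$ is smooth, connected and affine. The action is free, so $\X$ is an algebraic space, and $\X_P\simeq X\times P$. Hence $\X\to S$ is proper and fibrewise trivial with fibre $X$. It is smooth if $X$ is smooth. If $X$ is projective, then $\X$ is a scheme because $H$ is infinitesimal, and the norm of an ample line bundle along $P\times X\to\X$ is ample \cite[II, 6.6.1]{EGA}.

For this family $\I=P\times^HG$, so
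\[
Q=P\times^H(G/G_\red)=P/H'.
\]
In particular, $Q$ is integral. Its closed fibres over $S$ are isomorphic to $\Spec A$, so by \eqref{height} there is $x\in\OO(Q)$ with $x^{p^{h-1}}\notin\OO(S)$. Since $S$ is normal, $x^{p^{h-1}}\notin k(S)$. By \eqref{power}, the function $y=x^{p^h}$ lies in $\OO(S)$. It is not a $p$-th power in $k(S)$, because its only $p$-th root in the field $k(Q)$ is $x^{p^{h-1}}$. Thus $dy\neq0$, and we can choose a smooth connected locally closed curve $C\subset S$ with $d(y|_C)\neq0$.

We claim that $\X_C\to C$ has the required property. Suppose that it becomes trivial over a nonempty connected scheme $V$ that is \'etale over $C_{h-1}$. Then $V\to S$ lifts to $\I$, and hence to $Q$. So $y|_C$ has a $p^h$-th root in $k(V)$. This root is both separable and purely inseparable over $k(C_{h-1})=k(C)^{1/p^{h-1}}$, so it belongs to that field. It follows that $y|_C$ is a $p$-th power in $k(C)$, which contradicts $d(y|_C)\neq0$.
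\end{proof}

\begin{remark}\label{notconstructible}
The conclusion of Theorem \ref{locus} (1) fails whenever $k$ is not algebraic over a finite field. The example is of a familiar kind, cf.\ the introduction of \cite{Ser}. Over such a field there is an elliptic curve $E$ with a point $x$ of infinite order. For $t\in E(k)$, let $\X_t$ be the blow-up of $E\times E$ at $(0,0)$ and $(x,t)$. These surfaces form a smooth projective family over $E$. Take $X=\X_0$.

The automorphisms $(u,v)\mapsto(u,v+nu)$ show that $\Sigma\supset\mathbb Zx$. Conversely, an isomorphism $\X_0\simeq\X_t$ induces an automorphism of the variety $E\times E$ whose linear part sends $(x,0)$ to $\pm(x,t)$. So $\Sigma$ is contained in the finitely generated group $\End(E)x$, which misses infinitely many torsion points. Thus $\Sigma$ is neither finite nor cofinite.
\end{remark}

\end{document}
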